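\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The Daoud--Cotton law for a self-repelling star polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ Brownian arms of duration $T$ in $\R^d$, $d\le3$, which start at one point and repel with strength $\beta$. We prove that the radius has order $(\beta NT^3)^{1/(d+2)}$ whenever this length is at least the diffusive scale and the stretching scale of a single arm. For $\beta=1$ the condition is $T^{d-1}\le N$. This removes the logarithms from the planar theorem of Mueller and Neuman, and gives the Daoud--Cotton exponents in three dimensions. Well inside this range we obtain a limit shape and the limiting constant for the radius, which is explicit for $d=1,2$. We also show that, among the planar parameters $\beta\ge1$, $T\le N$, our estimate holds on no larger range.
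\end{abstract}

\maketitle

\section{Introduction}

A polymer in a good solvent is commonly modelled by a random path that is penalized for coming close to itself. The basic question is to find the exponent $\nu$ for which a chain of length $T$ has size $T^\nu$; see \cite{MS}. One has $\nu=1$ in one dimension \cite{HHK} and, on the lattice, $\nu=1/2$ in five or more \cite{HS}. The planar value $3/4$ has recently been announced for the honeycomb lattice \cite{OAI}. To our knowledge the question remains open for Brownian models in two and three dimensions.

In a star polymer many chains share an endpoint, and they are stretched mainly by one another. Daoud and Cotton \cite{DC} predicted the radius of a three-dimensional star. With $N$ arms of length $T$ and repulsion strength $\beta$, their formula and its analogues for $d=1,2$ give the length
\begin{equation}\label{rho}
\rho:=(\beta NT^3)^{1/(d+2)} .
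\end{equation}

We work with the model of Mueller and Neuman \cite{MN}. Let $d\in\{1,2,3\}$. Under $P_T$, let $B^{(1)},\dots,B^{(N)}$ be independent standard Brownian motions in $\R^d$ started at $0$. Put
\[
L_T(x)=\sum_{k=1}^N\int_0^T\one_{\{|B^{(k)}_t-x|<1\}}\,dt,\qquad
dQ_T=\frac1{Z_T}\exp\Big(-\beta\int_{\R^d}L_T(x)^2dx\Big)dP_T,
\]
where $Z_T$ is the normalizing constant. The radius $R_T$ is the median of the $N$ numbers $\sup_{t\le T}|B^{(k)}_t|$.

The main theorem of \cite{MN} concerns $\beta\ge1$. For $d=1$ it shows that $R_T$ has order $\rho$. For $T\le N$, and up to powers of $\log(\beta T)$, it states that $R_T$ has order $\rho$ if $d=2$, and lies between $\beta^{1/6}N^{1/6}T^{1/2}$ and $\beta^{1/4}N^{1/4}T^{3/4}$ if $d=3$. We know of no later improvement.

Our first result covers every $\beta>0$. Define
\[
v_\beta=\min\{\beta^{1/3},\beta^{1/(4-d)}\},\qquad
\ol\rho=\max\{\rho,\,T^{1/2},\,v_\beta T\},\qquad
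\ul\rho=\max\{\rho(\rho/\ol\rho)^{2/d},\,T/\ol\rho\}.
\]
Roughly speaking, self-repulsion is a small perturbation for an arm that moves faster than $v_\beta$.

\begin{theorem}\label{thm-radius}
There are constants $c_d,C_d>0$ such that for all $\beta>0$, $N\ge1$ and $T\ge1$,
\[
Q_T\big(c_d\,\ul\rho\le R_T\le C_d\,\ol\rho\big)\ge1-\exp\big(-N\ol\rho^{\,2}/T\big).
\]
In particular, suppose that $\rho\ge T^{1/2}$, as is always the case for $\beta\ge1$. Then with probability at least $1-\exp(-N\rho^2/T)$ the radius is within constant factors of
\begin{itemize}
\item[\textbf{(i)}] $\beta^{1/3}N^{1/3}T$, if $d=1$;
\item[\textbf{(ii)}] $\beta^{1/4}N^{1/4}T^{3/4}$, if $d=2$ and $\min\{\beta,\beta^{1/3}\}\,T\le N$;
\item[\textbf{(iii)}] $\beta^{1/5}N^{1/5}T^{3/5}$, if $d=3$ and $\min\{\beta^2,\beta^{1/3}\}\,T\le N^{1/2}$.
\end{itemize}
\end{theorem}

Well inside this range the star has a limit shape. Let $\mathcal C$ be the space of continuous paths $\gamma:[0,1]\to\R^d$ with $\gamma(0)=0$, with the uniform norm. Let $I(\gamma)=\frac12\int_0^1|\dot\gamma|^2dt$ if $\gamma$ is absolutely continuous, and $I(\gamma)=\infty$ otherwise. For a probability measure $\eta$ on $\mathcal C$ set
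\[
m_\eta=\int\!\!\int_0^1\delta_{\gamma(t)}\,dt\,\eta(d\gamma),\qquad
\mathcal F(\eta)=\int I\,d\eta+\|m_\eta\|_2^2 ,
\]
where $\|m_\eta\|_2=\infty$ unless $m_\eta$ has a density in $L^2(\R^d)$. We write $V_d$ for the volume of the unit ball.

\begin{prop}\label{prop-var}
The functional $\mathcal F$ has a unique minimizer $\eta_d$, and $\mathcal F(\eta_d)<\infty$. Under $\eta_d$ the path moves outward along a ray, and the law of $\|\gamma\|_\infty$ has no atoms and has an interval as its support. The median $\kappa_d$ of $V_d^{2/(d+2)}\|\gamma\|_\infty$ satisfies
\[
\kappa_1=\Big(\frac{48}{\pi^2}\Big)^{1/3}\sqrt{1-2^{-2/3}}\approx1.03,\qquad
\kappa_2=\Big(\frac{8\pi}3\Big)^{1/4}\frac{\Gamma(1/4)^2}{(2\pi)^{3/2}}\approx1.42 .
\]
\end{prop}

\begin{theorem}\label{thm-limit}
Take a sequence of parameters with $T\ge1$ and $\rho/\max\{T^{1/2},v_\beta T\}\to\infty$. Put $\gamma_k(t)=B^{(k)}_{tT}/(V_d^{2/(d+2)}\rho)$. For every $\delta>0$ and every bounded continuous $\Phi:\mathcal C\to\R$ there is $c>0$ such that eventually
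\[
Q_T\Big(\Big|\frac{R_T}\rho-\kappa_d\Big|\ge\delta\Big)
+Q_T\Big(\Big|\frac1N\sum_{k=1}^N\Phi(\gamma_k)-\int\Phi\,d\eta_d\Big|\ge\delta\Big)\le e^{-cN\rho^2/T}.
\]
\end{theorem}

For $\beta\ge1$, the condition in Theorem \ref{thm-radius}(ii) is $\beta^{1/3}T\le N$, whereas \cite{MN} assumes only $T\le N$. The factor $\beta^{1/3}$ is necessary.

\begin{theorem}\label{thm-range}
Let $d\in\{2,3\}$. There are $c,C,x_0>0$ with the following property. If $1\le T\le N^{1/(d-1)}$ and $x:=\beta^{1/3}TN^{-1/(d-1)}\ge x_0$, then
\[
Q_T\Big(R_T\ge c\,x^{\frac{d-1}{d+2}}\rho\Big)\ge\exp\Big(-C\,x^{-\frac{4-d}{d+2}}(\log x)\,\frac{N\rho^2}T\Big).
\]
\end{theorem}

Thus, on a subset of $\{\beta\ge1,\ 1\le T\le N^{1/(d-1)}\}$, the estimate $Q_T(c\rho\le R_T\le C\rho)\ge1-e^{-cN\rho^2/T}$ holds with uniform constants if and only if $x$ is bounded. For $d=2$ this covers the whole range considered in \cite{MN}. For fixed $N,T$ and $\beta\to\infty$, Theorem \ref{thm-range} gives $Q_T(R_T\ge c\beta^{1/3})\ge\exp(-C\beta^{1/3}\log\beta)$. Hence parts (ii) and (iii) of \cite[Theorem 1.1]{MN} also need a restriction on $\beta$.

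We do not determine the order of $R_T$ when $v_\beta T$ is much larger than both $\rho$ and $T^{1/2}$. For example, for $d=3$, $\beta=1$ and $N^{1/2}\le T\le N$ we get $c(NT)^{1/3}\le R_T\le CT$. This improves both bounds of \cite{MN} but leaves a gap. There the argument of \cite{DC} predicts $N^{(1-\nu)/2}T^\nu$, and simulations give $\nu\approx0.5876$ \cite{Cl}, so \eqref{rho} is not expected to remain correct.

The limit shape agrees with the nonrigorous strong-stretching theory of polymer brushes. For $d=1$ it is the parabolic brush of Milner, Witten and Cates \cite{MWC}. For $d=2,3$, the equations in Lemma \ref{lem-profile} below, and the use of the potential as a coordinate, come from the theory of brushes on cylinders and spheres, due to Ball, Marko, Milner and Witten \cite{BMMW} and developed in \cite{Be,DG}. Here those equations are derived from the Brownian model. Functionals like $\mathcal F$ also occur in congested transport \cite{CJS}.

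\section{Strategy}

As in \cite{MN}, we bound the partition function from below by giving the arms outward drifts in random directions, and we compare this bound with the cost of a wrong radius. The difficulty is that the interaction of each arm with itself at short distances can be much larger than the energy $N\rho^2/T$ which decides the radius. We therefore cut the arms into short pieces and move the interaction within each piece into the reference measure.

Constants $c,C$ may change between occurrences, and depend only on $d$ unless we say otherwise. We write $\Ent$ for relative entropy, and we often use the inequality
\begin{equation}\label{gibbs}
E^\Pi[F]\le\Ent(\Pi\,|\,P)+\log E^P[e^F].
\end{equation}

Given an integer $n\ge1$, let $a=(n/T)^{1/2}$ and $X^{(k)}_t=aB^{(k)}_{t/a^2}$ for $0\le t\le n$. Under $P_T$ these are standard Brownian motions. Let $\phi$ be the uniform probability density on the ball of radius $a$ about $0$. For paths $x,y$ with occupation measures $\mu_x,\mu_y$, put
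\[
W(x,y)=\langle\phi*\mu_x,\phi*\mu_y\rangle=\iint(\phi*\phi)(x_s-y_t)\,ds\,dt .
\]
The function $\phi*\phi$ is a probability density, is bounded by $a^{-d}$, and vanishes outside the ball of radius $2a$. A change of variables gives
\[
\beta\int L_T(x)^2dx=z\sum_{k,l}W(X^{(k)},X^{(l)}),\qquad z:=V_d^2\beta a^{d-4}.
\]
We also define
\begin{equation}\label{params}
M=Nn,\qquad g=zMn^{-d}=V_d^2\Big(\frac{\rho}{aT}\Big)^{d+2},\qquad
\eps=z(1\vee a)^{1-d}=\frac{V_d^2\beta}{a^3\vee a^{4-d}} .
\end{equation}
Since $\beta=v_\beta^3\vee v_\beta^{4-d}$, we have $\eps\le V_d^2v_\beta/a$ whenever $a\ge v_\beta$.

Let $q_t$ be Wiener measure on $[0,t]$ weighted by $e^{-zW(X,X)}$, with normalizing constant $\zeta_t$. Under $q_t$, let $p_t$ be the density of $X_t$ and let $G_t$ be the density of the mean occupation measure. Write $h_t$ for the heat kernel and $\chi_t^2=\int p_t^2/h_t-1$. The law of the concatenation of independent paths with laws $q_s$ and $q_t$ is denoted by $q_s\otimes q_t$.

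\begin{prop}\label{prop-short}
There is $\eps_0>0$ such that for $\eps\le\eps_0$, $s\ge0$, $t>0$ and $s+t\le5$,
\begin{itemize}
\item[\textbf{(i)}] $1\le\zeta_s\zeta_t/\zeta_{s+t}\le e^{C\eps}\le2$ and $q_{s+t}\le2\,q_s\otimes q_t$;
\item[\textbf{(ii)}] $\chi_t^2\le C\eps\le1$, $\ \|p_t\|_2\le t^{-d/4}$ and $\|G_t\|_2\le8t^{1-d/4}$;
\item[\textbf{(iii)}] $q_t(\sup|X|>y\sqrt t)\le Ce^{-cy^2}$ for all $y>0$.
\end{itemize}
\end{prop}

These bounds are uniform as $a\to0$. For $d=3$ that limit corresponds to the polymer measure of Westwater \cite{We} and Bolthausen \cite{Bo}, who used other regularizations. We give a short direct proof in Section \ref{sec-short}.

Cut the arms at integer times into $M$ \emph{pieces} $x_1,\dots,x_M$. Let $\tilde P$ be the law under which the arms are independent with law $q_1^{\otimes n}$. Then
\begin{equation}\label{Q}
dQ_T=\tilde Z^{-1}e^{-H}d\tilde P,\qquad H=z\sum_{i\ne j}W(x_i,x_j)\ge0,\qquad\tilde Z=Z_T/\zeta_1^M .
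\end{equation}
We never need to estimate $\zeta_1$. Let $D_i$ be the largest distance of $x_i$ from its starting point. Under $\tilde P$ the $D_i$ are independent, with Gaussian tails by Proposition \ref{prop-short}(iii).

\begin{theorem}\label{thm-z}
If $\eps_0$ is small enough, the following hold.
\begin{itemize}
\item[\textbf{(i)}] If $\eps\le\eps_0$ and $g\le1$, then $\log\tilde Z\ge-C_0M$, where $C_0>0$ depends only on $d$.
\item[\textbf{(ii)}] If $\eps\to0$, $n\to\infty$ and $g\to1$, then $\liminf M^{-1}\log\tilde Z\ge-\mathcal F(\eta_d)$.
\end{itemize}
\end{theorem}

Because the diagonal terms are missing, $H$ is no longer a square, and the Cauchy--Schwarz argument of \cite{MN} does not apply to it. The next result, proved in Section \ref{sec-energy}, restores the square outside a negligible event.

\begin{prop}\label{prop-energy}
For $\delta\in(0,1)$ and $A\ge1$ there are $\ell,C_1$, depending only on $d,\delta,A$, such that for $\eps\le\eps_0$ the following holds with $\tilde P$-probability at least $1-e^{-AM}$. There are a set $\mathcal G$ of at least $(1-\delta)M$ indices and probability densities $(\psi_i)_{i\in\mathcal G}$ with
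\[
H\ge(1-\delta)\,z\,\Big\|\sum_{i\in\mathcal G}\psi_i\Big\|_2^2-C_1\eps M .
\]
For $i\in\mathcal G$, both $x_i$ and the support of $\psi_i$ lie within distance $\ell(1\vee a)$ of the starting point of $x_i$.
\end{prop}

\section{Proofs of Theorems \ref{thm-radius}, \ref{thm-limit} and \ref{thm-z}}\label{sec-proofs}

We call a path with reference law $\hat q_\tau=q_{\tau/2}\otimes q_{\tau/2}$ a \emph{block}. The following lemma, proved in Section \ref{sec-short}, takes the place of Girsanov's theorem.

\begin{lemma}\label{lem-steer}
For $K\ge1$ and $\delta\in(0,1)$ there are $D,\eps_1>0$ with the following property. Let $\eps\le\eps_1$, $0<\tau\le5$, and let $f$ be a probability density supported in $\{|x|\le K\sqrt\tau\}$. Then there is a law $\hat q^f_\tau$ under which $\sup|X|\le D\sqrt\tau$ and $X_\tau$ has density $f$, such that
$d\hat q_\tau^f/d\hat q_\tau\le e^\delta(f/h_\tau)(X_\tau)$.
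\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-z}]
We build a trial law for one arm, and let the $N$ arms be independent copies.

\emph{First stage.} For $0\le k\le n$ put $t_k=k^5/n^4$ and $y_k=k^3/n^2$. The increments $\tau_k=t_k-t_{k-1}$ and $\Delta_k=y_k-y_{k-1}$ increase with $k$ and satisfy
\begin{equation}\label{incr}
(k/n)^4\le\tau_k\le5(k/n)^4,\qquad(k/n)^2\le\Delta_k\le3(k/n)^2 .
\end{equation}
Choose $Y$ uniformly from $\{1\le|y|\le2\}$. Given $Y$, concatenate $k_0$ independent blocks. The $k$th has law $\hat q^f_{\tau_k}$, where $f$ is uniform on the ball of radius $\Delta_k/2$ about $\Delta_kY$. Here we use Lemma \ref{lem-steer} with $(K,\delta)=(8,1/2)$, and decrease $\eps_0$ accordingly. By \eqref{incr}, this law is at most $C\hat q_{\tau_k}$. So the stage costs entropy at most $Ck_0$. For part (i) we take $k_0=n$, and the arm is complete.

\emph{Second stage.} For part (ii), fix $\theta\in(0,1/2)$ and $K\ge3$, and take $k_0=\lfloor\theta n\rfloor$. Divide the remaining time into $n$ blocks of duration $\tau=1-(k_0/n)^5$. Let $\eta^K$ be obtained from $\eta_d$ by keeping each path on its ray and replacing its speed by the nearest number in $[1/K,K]$. Then $\int I\,d\eta^K\le\int I\,d\eta_d+K^{-2}$, and $\eta^K\to\eta_d$ weakly as $K\to\infty$.

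Independently of the first stage, sample $\gamma$ from $\eta^K$ and put $\lambda_j=n(\gamma(\frac jn)-\gamma(\frac{j-1}n))$. Given $\gamma$, the blocks are independent. The $j$th has law $\hat q^f_\tau$ with $f(x)$ proportional to $h_\tau(x-\lambda_j)\one_{\{|x-\lambda_j|\le K\}}$, where Lemma \ref{lem-steer} is used with parameters $(3K,1/K)$. This law is at most $C_K\hat q_\tau$, and its relative entropy is at most
\[
\frac1K+\int f\log\frac f{h_\tau}\le\frac{|\lambda_j|^2}{2\tau}+\frac CK .
\]
Note that $\frac12\sum_j|\lambda_j|^2\le nI(\gamma)$.

\emph{The lower bound.} Write $Z_T$ as in \eqref{Q}, but with half-blocks in place of pieces. Each arm then contributes the product of the $\zeta$'s of its half-blocks. This product is at least $e^{-C\eps n}\zeta_1^n$. Indeed, by Proposition \ref{prop-short}(i), the product over the common refinement of the two partitions is at least $\zeta_1^n$, and removing each of at most $n$ integer cuts loses at most a factor $e^{C\eps}$.

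The remaining energy is the sum of $zW$ over ordered pairs of distinct half-blocks. Write its trial expectation as $J_1+J_2$, where $J_1$ comes from pairs in the same arm and $J_2$ from pairs in different arms. By \eqref{gibbs}, $-\log\tilde Z$ is at most $C\eps M+J_1+J_2$ plus the relative entropy of the trial law. By convexity, that entropy is at most the average over $Y,\gamma$ of the conditional entropies found above.

Let $f_\theta$ be the density of $\theta^3Y$. We prove the next estimates in Section \ref{sec-inter}.

\begin{prop}\label{prop-j}
In case \textup{(i)}, $J_1\le C\eps M$ and $J_2\le CgM$. In case \textup{(ii)}, $J_1\le C_K\eps M$ and
\[
\limsup J_2/M\le\big(C\theta^{1/2}+\|f_\theta*m_{\eta^K}\|_2\big)^2 .
\]
\end{prop}

Part (i) follows at once. In case (ii) we obtain
\[
\limsup\frac{-\log\tilde Z}M\le C\theta+\frac CK+\frac1{1-\theta^5}\int I\,d\eta_d+\big(C\theta^{1/2}+\|f_\theta*m_{\eta^K}\|_2\big)^2 .
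\]
The map $m\mapsto\|f_\theta*m\|_2^2$ is weakly continuous, being the double integral of a bounded continuous kernel. Also $\|f_\theta*m_{\eta_d}\|_2\le\|m_{\eta_d}\|_2$. Let $K\to\infty$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-radius}]
Take $n=\lceil C_2\ol\rho^{\,2}/T\rceil$, so that $C_2^{1/2}\ol\rho\le aT\le(2C_2)^{1/2}\ol\rho$. By \eqref{params} we can fix $C_2\ge2$ so that $\eps\le\eps_0$ and $g\le1$. Theorem \ref{thm-z}(i) gives
\begin{equation}\label{dom}
dQ_T\le e^{C_0M-H}d\tilde P .
\end{equation}
Let $R=aR_T$ be the rescaled radius. We discard four events, each of $Q_T$-probability at most $e^{-2M}$. This suffices, since $4e^{-2M}\le e^{-M}\le\exp(-N\ol\rho^{\,2}/T)$.

If $R>Ln$, then $\sum_iD_i\ge LM/2$, which has $\tilde P$-probability at most $e^{CM-LM/2}$. We discard this event for a large constant $L$, and get $R_T\le LaT\le C\ol\rho$.

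If $R<r$, then all pieces in at least half of the arms have increments of length at most $2r$. Since $\|p_1\|_2\le1$, for small $r$ this has $\tilde P$-probability at most $2^N(Cr^{d/2})^{M/2}$. We discard this event for a small constant $r$, and get
\begin{equation}\label{low1}
R\ge c,\qquad\text{and so}\qquad R_T\ge cT/\ol\rho .
\end{equation}

Finally, discard $\{H>(C_0+2)M\}$ and the exceptional event of Proposition \ref{prop-energy} with $\delta=1/4$ and $A=C_0+2$. At least $M/4$ of the $\psi_i$ are then supported in the ball of radius $R+\ell(1\vee a)$. By the Cauchy--Schwarz inequality, $zM^2(R+\ell(1\vee a))^{-d}\le CM$. With $\rho'=\rho(\rho/\ol\rho)^{2/d}$ and \eqref{params}, this gives
\begin{equation}\label{low2}
R+\ell(1\vee a)\ge c\,a\rho' .
\end{equation}
If $a>(2C_2)^{1/2}$, then $\ol\rho>T\ge1$, so $\ol\rho$ equals $\rho$ or $\beta^{1/3}T$. Accordingly $(\rho')^d$ equals $\rho^d$ or $\beta^{1/3}NT$, and in both cases $(\rho')^d\ge\ol\rho\ge ca$. So when $a$ exceeds a suitable constant, $\ell(1\vee a)$ is at most half the right side of \eqref{low2}. For the other values of $a$ it is at most $CR$, by \eqref{low1}. In either case $R_T\ge c\rho'$.
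\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Take $n=\lceil V_d^{4/(d+2)}\rho^2/T\rceil$. Then $n\to\infty$, $g\to1$ and $\eps\to0$. Suppose that along a subsequence we have events $S$ with $\log Q_T(S)=o(M)$, and put $Q'=Q_T(\cdot\,|\,S)$. Let $\eta'$ be the $Q'$-law of $(X^{(k)}_{nt}/n)_{t\le1}$, with $k$ chosen uniformly. We claim that $\eta'\to\eta_d$ weakly.

The claim implies the theorem. Indeed, $X^{(k)}_{nt}/n$ differs from $\gamma_k(t)$ by a factor tending to $1$. If the theorem failed, we could take for $S$ one of the four one-sided deviations in its statement. For $\Phi$ this contradicts the claim directly. For $R_T$, one of the two closed sets $\{\pm(V_d^{2/(d+2)}\|\gamma\|_\infty-\kappa_d)\ge\delta\}$ would have $\eta_d$-measure at least $1/2$, contrary to Proposition \ref{prop-var}.

To prove the claim, note that \eqref{Q} and Theorem \ref{thm-z}(ii) give
\begin{equation}\label{free}
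\Ent(Q'|\tilde P)+E^{Q'}[H]=-\log\tilde Z-\log Q_T(S)\le(\mathcal F(\eta_d)+o(1))M .
\end{equation}
Inequality \eqref{gibbs} with $F=c\sum_iD_i^2$ shows that $E^{Q'}\sum_iD_i^2\le CM$. For each arm,
\[
\frac{|X_{nt}-X_{ns}|}n\le2\Big(|t-s|+\frac2n\Big)^{1/2}\Big(\frac1n\sum D_i^2\Big)^{1/2},
\]
where the sum is over its own pieces. Hence the laws $\eta'$ are tight. Pass to a subsequence with limit $\eta$.

Fix $0=s_0<\dots<s_J=1$ and a finite set $\Lambda\subset\R^d$ containing $0$. Let
\[
F(\gamma)=\sum_{j=1}^J\max_{\lambda\in\Lambda}\Big\{\lambda\cdot\big(\gamma(s_j)-\gamma(s_{j-1})\big)-\tfrac12|\lambda|^2(s_j-s_{j-1})\Big\}\ge0,
\]
and define $F_n$ in the same way with times $\lfloor ns_j\rfloor/n$. Since $\chi_1\to0$, the Cauchy--Schwarz inequality gives $\int e^{\lambda\cdot x}p_1(x)dx\to e^{|\lambda|^2/2}$. So for one rescaled arm, $E^{\tilde P}[e^{nF_n}]\le|\Lambda|^Je^{o(n)}$. Apply \eqref{gibbs} to the sum of $nF_n$ over the arms, and use Fatou's lemma. This gives $\int F\,d\eta\le\liminf\Ent(Q'|\tilde P)/M$. As the partition is refined and $\Lambda$ increases to a dense set, $F$ increases to $I$. Therefore
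\begin{equation}\label{ent-low}
\int I\,d\eta\le\liminf\Ent(Q'|\tilde P)/M .
\end{equation}

Next, $Q'\le e^{CM}\tilde P$. So for large $A$ the conclusion of Proposition \ref{prop-energy} has $Q'$-probability tending to $1$. For $f\in C^1_c(\R^d)$, expanding $\|\sum\psi_i-Mn^{-d}f(\cdot/n)\|_2^2\ge0$ gives
\[
\frac zM\Big\|\sum_{i\in\mathcal G}\psi_i\Big\|_2^2\ge g\Big(\frac2M\sum_{i\in\mathcal G}\langle\psi_i,f(\cdot/n)\rangle-\|f\|_2^2\Big).
\]
Since $a\le\sqrt n$, the quantity $M^{-1}\sum_{\mathcal G}\langle\psi_i,f(\cdot/n)\rangle$ differs from $N^{-1}\sum_k\int_0^1f(X^{(k)}_{nt}/n)dt$ by at most $\delta\|f\|_\infty+o(1)$. Take expectations, let $\delta\to0$, and take the supremum over $f$. We get
\[
\|m_\eta\|_2^2=\sup_f\Big(2\int f\,dm_\eta-\|f\|_2^2\Big)\le\liminf E^{Q'}[H]/M .
\]
With \eqref{free} and \eqref{ent-low} this gives $\mathcal F(\eta)\le\mathcal F(\eta_d)$. Hence $\eta=\eta_d$.
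\end{proof}

\section{Proofs of Proposition \ref{prop-short} and Lemma \ref{lem-steer}}\label{sec-short}

\begin{proof}[Proof of Proposition \ref{prop-short}]
Let $J=2zW(X|_{[0,s]},X|_{[s,s+t]})$. The definitions and Jensen's inequality give
\begin{equation}\label{glue}
q_{s+t}=\frac{\zeta_s\zeta_t}{\zeta_{s+t}}\,e^{-J}\,q_s\otimes q_t,\qquad
0\le\log\frac{\zeta_s\zeta_t}{\zeta_{s+t}}\le E^{q_s\otimes q_t}[J]\le2z\|G_s\|_2\|G_t\|_2 .
\end{equation}
The last step uses Young's inequality and the invariance of $q_s$ under $X\mapsto X_{s-\cdot}-X_s$. Also, if $\chi_s\le1$ and $\zeta_s\zeta_{t-s}\le2\zeta_t$ for all $s\le t$, then
\begin{equation}\label{G}
\|p_s\|_2^2\le2\|h_s\|_\infty\le s^{-d/2},\qquad\|G_t\|_2\le2\int_0^t\|p_s\|_2\,ds\le8t^{1-d/4}.
\end{equation}
On $[0,t]$ we have $0\le zW(X,X)\le za^{-d}t^2$, so
\begin{equation}\label{crude}
\zeta_t^{-1}\le e^{za^{-d}t^2},\qquad1+\chi_t^2\le e^{za^{-d}t^2}.
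\end{equation}
If $a\ge1$, then $za^{-d}\le\eps$, and (i) and (ii) follow.

Suppose that $a<1$, so that $z=\eps$. We first show that
\begin{equation}\label{clt}
\int\frac{(p_t*p_t)^2}{h_{2t}}\le1+(\chi_t+\chi_t^2)^2 .
\end{equation}
This is the Hermite argument behind the central limit theorem in $\chi^2$ distance; compare \cite{BCG}. Write $p_t/h_t=1+f$, and let $\xi,\xi'$ be independent with density $h_t$. Then
\[
\frac{p_t*p_t}{h_{2t}}(\xi+\xi')-1=2E[f(\xi)\,|\,\xi+\xi']+E[f(\xi)f(\xi')\,|\,\xi+\xi'] .
\]
The last term has $L^2$ norm at most $\chi_t^2$. Conditioning on $\xi+\xi'$ multiplies the Hermite component of degree $k$ by $2^{-k/2}$. The components of $f$ of degrees $0$ and $1$ vanish, since $p_t$ is an even probability density. So the first term has norm at most $\chi_t$, which proves \eqref{clt}.

Put $\alpha=2-d/2\in[1/2,3/2]$. Let $t_*$ be the largest number in $[0,5]$ such that $\zeta_s\zeta_t\le2\zeta_{s+t}$ whenever $s+t\le t_*$. It is positive by continuity of $\zeta$. We claim that
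\begin{equation}\label{ind}
\chi_t^2\le2000\,zt^\alpha\qquad\text{for }0<t\le t_* .
\end{equation}
Since $\alpha<2$, \eqref{crude} gives this for all sufficiently small $t$. Suppose that it holds on $(0,t]$, with $2t\le t_*$. By \eqref{glue} and \eqref{G}, $p_{2t}\le e^{128zt^\alpha}p_t*p_t$. Hence
\[
1+\chi_{2t}^2\le e^{256zt^\alpha}\big(1+\chi_t^2(1+\chi_t)^2\big).
\]
If $\eps_0$ is small, it follows that $\chi_{2t}^2\le1.1\cdot2256\,zt^\alpha\le2000\,z(2t)^\alpha$. Repeated doubling proves \eqref{ind}. Now \eqref{glue} and \eqref{G} give $\zeta_s\zeta_t/\zeta_{s+t}\le e^{Cz}<2$ for $s+t\le t_*$. By continuity $t_*=5$, and (i) and (ii) follow.

For (iii), two applications of (i) show that under $q_t$ an increment over an interval of length $s$ has density at most $4p_s$. Since $\chi_s\le1$, the Cauchy--Schwarz inequality shows that its length exceeds $y\sqrt s$ with probability at most $Ce^{-y^2/8}$. Let $y\ge1$. Outside an event of probability $\sum_{j\ge0}C2^je^{-y^2(j+1)^2/8}\le Ce^{-y^2/8}$, every dyadic increment of every level $j$ has length at most $y(j+1)(2^{-j}t)^{1/2}$. Summing over $j$ gives $\sup|X|\le Cy\sqrt t$.
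\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-steer}]
Write $p=p_{\tau/2}$ and $h=h_{\tau/2}$. Let $p'\le p$ be the endpoint density of $q_{\tau/2}$ restricted to $\{\sup|X|\le D\sqrt\tau/2\}$. We have $(p'-h)_+\le|p-h|$ and $\|p-h\|_2^2\le C\eps\tau^{-d/2}$. Also $(h-p')_+$ is at most $C\tau^{-d/2}$, and its integral is at most $\|h-p\|_1+\|p-p'\|_1$. By Proposition \ref{prop-short},
\[
\|p'-h\|_2^2\le C\tau^{-d/2}\big(\sqrt\eps+e^{-cD^2}\big).
\]
Moreover $\|p'*p'-h_\tau\|_\infty\le C\tau^{-d/4}\|p'-h\|_2$. So for large $D$ and small $\eps_1$ we have $p'*p'\ge e^{-\delta}h_\tau$ on $\{|x|\le K\sqrt\tau\}$. The restriction of $\hat q_\tau$ to $\{\sup|X|\le D\sqrt\tau\}$ has an endpoint density $\hat p\ge p'*p'$. Multiply this restriction by $(f/\hat p)(X_\tau)$ to obtain $\hat q^f_\tau$.
\end{proof}

\section{Intersection estimates: proof of Proposition \ref{prop-j}}\label{sec-inter}

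\subsection{Cross-intersections}
Let $m_1$ and $m_2$ be the mean occupation densities of one arm in the two stages, with $m_2=0$ in case (i). The arms are independent, so
\begin{equation}\label{J2}
J_2\le zN^2\|m_1+m_2\|_2^2\le gM\big(n^{d/2-1}\|m_1\|_2+n^{d/2-1}\|m_2\|_2\big)^2 .
\end{equation}
Block $k$ of the first stage starts at $y_{k-1}Y$ plus a vector independent of $Y$. Given $Y$ and the earlier blocks, its law is at most $C\hat q_{\tau_k}$. For $k\ge2$ its mean occupation density is therefore bounded by the convolution of the density of $y_{k-1}Y$ with a measure of mass $C\tau_k$. This has $L^2$ norm at most $C\tau_ky_k^{-d/2}$. The same bound holds for $k=1$, by Proposition \ref{prop-short}(ii) and $\tau_1=y_1^2$. Since $d\le3$,
\[
n^{d/2-1}\|m_1\|_2\le\frac Cn\sum_{k\le k_0}(k/n)^{4-3d/2}\le C(k_0/n)^{1/2}.
\]

In the second stage, the process $X'=X-y_{k_0}Y$ is independent of $Y$. After $j$ blocks of this stage it equals $n\gamma(j/n)$ plus a centered vector of variance at most $Cn$. Each block has diameter at most $C_K$. Thus the mean occupation measure $m'$ of $(X'_{nt}/n)_{1-\tau\le t\le1}$ converges weakly to $(1-\theta^5)m_{\eta^K}$. By independence and scaling,
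\[
n^{d/2-1}\|m_2\|_2=\|f_{k_0/n}*m'\|_2\longrightarrow(1-\theta^5)\|f_\theta*m_{\eta^K}\|_2 .
\]
Substitution in \eqref{J2} gives both bounds on $J_2$.

\subsection{Self-intersections}
Condition on $Y$ and $\gamma$. In case (ii), constants in this subsection may depend on $K$. Number the blocks of one arm consecutively; there are at most $2n$. We must show that the expected sum of $W$ over pairs of distinct half-blocks is at most $Cn(1\vee a)^{1-d}$.

For $i<j$, let $W_{ij}$ be the interaction of blocks $i$ and $j$, and let $S_{ij}$ be the sum of the increments of the blocks strictly between them. Seen from either endpoint, a block has a mean occupation density with $L^2$ norm at most $C$. Also $W_{ij}\le25a^{-d}$. By independence,
\begin{equation}\label{pair}
E[W_{ij}\,|\,S_{ij}]\le C(1\vee a)^{-d}\,\one_{\{|S_{ij}|\le C(1\vee a)\}} .
\end{equation}
In the same way, the two halves of one block contribute at most $C(1\vee a)^{-d}$.

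Fix $i$ and let $j$ run through the second stage. The projection of $S_{ij}$ on the direction of $\gamma$ has independent increments, which are bounded by $2K$ and have mean at least $1/K$. Apply Hoeffding's inequality from its first visit to $[-s,s]$. This shows that the expected number of visits is at most $C(1+s)$. So by \eqref{pair} these $j$ contribute at most $C(1\vee a)^{1-d}$.

It remains to treat $i<j\le k_0$. Projecting on $Y$ and using \eqref{incr}, we find
\[
|S_{ij}|\ge\tfrac12(y_{j-1}-y_i)\ge(j-i-1)\Delta_j/24 .
\]
Both blocks have diameter at most $C\Delta_j$. Hence there is a constant $k_1$ such that, for $j-i>k_1$, we have $W_{ij}=0$ unless $(j-i)\Delta_j\le Ca$. Fix $j$. The indices with $j-i\le k_1$ are covered by \eqref{pair}. The others contribute nothing unless $\Delta_j\le C(1\wedge a)$, and then they contribute at most
\[
(Ca/\Delta_j)\,\tau_j^2\,a^{-d}\le C\Delta_j^3a^{1-d}\le C(1\vee a)^{1-d}.
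\]
Summing over $j$ completes the proof. \qed

\section{Proof of Proposition \ref{prop-energy}}\label{sec-energy}

The following large deviation estimate is proved in the appendix.

\begin{lemma}\label{lem-ld}
For $K,A\ge1$ and $\delta\in(0,1)$ there is $m_0=m_0(K,A,\delta)$ with the following property. Let $m\ge m_0$, and let $\xi_1,\dots,\xi_m$ be independent bounded random probability densities on a set $\Lambda$ of volume at most $K$. Suppose that $E\langle\xi_i,\xi_i'\rangle^2\le K$ for each $i$, where $\xi_i'$ is an independent copy of $\xi_i$. Then
\[
P\Big(\sum_{i\ne j}\langle\xi_i,\xi_j\rangle<(1-\delta)\frac{m^2}{|\Lambda|}\Big)\le e^{-Am}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-energy}]
Put $\xi_i=\phi*\mu_{x_i}$. Suppose that the pieces are declared \emph{bad} independently, each with probability at most $p$. Then more than $\delta M/2$ are bad with probability at most $2^Mp^{\delta M/2}$. Fix $p=p(\delta,A)$ so that this is at most $\frac12e^{-AM}$. Fix $D$ with $\tilde P(D_i>D)\le p/2$.

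If $a\ge1$, take $\mathcal G=\{i:D_i\le D\}$ and $\psi_i=\xi_i$. The result follows because $z\|\xi_i\|_2^2\le za^{-d}\le\eps$.

Let $a<1$, so that $z=\eps$. Under $q_1$, the measure $E[\mu_X\otimes\mu_X\otimes\delta_{X_1}]$ on $\R^{3d}$ has a density $\Gamma$. By Proposition \ref{prop-short}(i),(ii) and Minkowski's inequality,
\[
\|\Gamma\|_2\le8\iint_{0<s<t<1}\big(s(t-s)(1-t)\big)^{-d/4}ds\,dt\le C .
\]
Let $p^D$ be the endpoint density of $q_1$ restricted to $\{\sup|X|\le D\}$. Let $\Gamma_w$ be the density of $E[\mu_X\otimes\mu_X\,|\,X_1=w,\ \sup|X|\le D]$. Then $p^D(w)\Gamma_w\le\Gamma(\cdot,\cdot,w)$, and so
\[
\int p^D(w)\one_{\{\|\Gamma_w\|_2^2>K\}}dw\le K^{-1/2}\int_{|w|\le D}\|\Gamma(\cdot,\cdot,w)\|_2\,dw\le CD^{d/2}K^{-1/2}.
\]
Choose $K$ so that this is at most $p/2$. Call piece $i$, with increment $w_i$, \emph{good} if $D_i\le D$ and $\|\Gamma_{w_i}\|_2^2\le K$, and bad otherwise.

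Condition on all the $w_i$ and all the indicators of $\{D_i\le D\}$. The pieces remain independent, and their starting points are now fixed. For a good piece,
\[
E\langle\xi_i,\xi_i'\rangle^2=\|(\phi\otimes\phi)*\Gamma_{w_i}\|_2^2\le K .
\]
Tile $\R^d$ by congruent cubes $\Lambda$, and let $\Lambda^+$ be the $(D+1)$-neighborhood of $\Lambda$. Fix the side, at least $1$, so large that $|\Lambda|\ge(1-\delta/2)|\Lambda^+|$. Let $m_\Lambda$ be the number of good pieces that start in $\Lambda$. Their densities $\xi_i$ are supported in $\Lambda^+$. Say that $\Lambda$ \emph{fails} if $m_\Lambda\ge m_0$ and these pieces satisfy
\[
\sum_{i\ne j}\langle\xi_i,\xi_j\rangle<(1-\delta)m_\Lambda^2/|\Lambda| .
\]
For any $A'$, Lemma \ref{lem-ld} provides $m_0$ such that this has probability at most $e^{-A'm_\Lambda}$. Different cubes fail independently, and at most $M$ cubes are occupied. So the probability that more than $\delta M/2$ good pieces start in failing cubes is at most $2^Me^{-A'\delta M/2}$. This is at most $\frac12e^{-AM}$ for a suitable $A'$.

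Let $\mathcal G$ consist of the good pieces that start in cubes which do not fail. For such a piece starting in $\Lambda$, put $\psi_i=\one_\Lambda/|\Lambda|$. Then $\|\sum_{\mathcal G}\psi_i\|_2^2$ is the sum of $m_\Lambda^2/|\Lambda|$ over these cubes. The cubes with $m_\Lambda<m_0$ contribute at most $m_0M$. All terms of $H$ are nonnegative, so the result holds with $C_1=m_0$.
\end{proof}

\section{Proof of Proposition \ref{prop-var}}\label{sec-var}

Put $k_e(u)=(2(u-e))^{-1/2}\one_{\{u>e\}}$. For a measure or a density $\nu$ on $[0,\infty)$, let $\cK\nu=\int k_e\,\nu(de)$. Abel's identity reads
\begin{equation}\label{abel}
\cK\cK\nu(u)=\tfrac\pi2\,\nu([0,u)).
\end{equation}
In the next lemma, $r(u)$ will be the radius at which the limiting density equals $u/2$.

\begin{lemma}\label{lem-profile}
There are $u_0>0$, a probability measure $\nu$ without atoms and with support $[0,u_0]$, and a continuous function $r:[0,\infty)\to[0,\infty)$ with $\int ur(u)^ddu<\infty$, such that:
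\begin{itemize}
\item[\textbf{(i)}] $r$ is $C^1$ with $r'<0$ on $(0,u_0)$. On $(u_0,\infty)$ the same is true if $d=2,3$, and $r=0$ if $d=1$.
\item[\textbf{(ii)}] $\frac12dV_d\,u\,r(u)^{d-1}=\cK\nu(u)$ for almost every $u$ with $r(u)>0$.
\item[\textbf{(iii)}] The function $A(e)=e+\int k_e(u)r(u)du$ is finite on $[0,\infty)$, and attains its minimum $A_0$ exactly on $[0,u_0]$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof for $d=1$]
Take
\begin{equation}\label{one}
u_0^{3/2}=\frac{3\pi}{4\sqrt2},\qquad\nu(de)=\frac{2\sqrt2}\pi\sqrt e\,\one_{\{e\le u_0\}}de,\qquad r(u)=\frac{2\sqrt2}\pi\sqrt{(u_0-u)_+}.
\end{equation}
Then $\cK\nu(u)=u$ on $[0,u_0]$, and $A(e)=e\vee u_0$.
\end{proof}

\begin{proof}[Proof for $d=2$]
Take $u_0^2=8/(3\pi)$, the semicircle law $\nu(de)=3\sqrt{e(u_0-e)_+}\,de$, and
\begin{equation}\label{two}
r(u)=\frac{\cK\nu(u)}{\pi u}=\frac3{\sqrt2\,\pi}\int_0^1\Big(\frac{s\,(u_0-us)_+}{1-s}\Big)^{1/2}ds .
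\end{equation}
These formulas give (i), (ii) and $r(u)=O(u^{-3/2})$. For $e=u_0x^2$ and $e'=u_0y^2$ with $x,y>0$,
\[
\int\frac{k_e(u)k_{e'}(u)}{\pi u}\,du=\frac1{2\pi u_0xy}\log\frac{x+y}{|x-y|}.
\]
Hence $A(e)=e-3u_0F(x)/(\pi x)$, where $F(x)=\int_{-1}^1y\sqrt{1-y^2}\log|x-y|\,dy$. We have $F(0)=0$. The Hilbert transform of the semicircle gives $F'(x)=\pi\big(x^2-\frac12-x(x^2-1)_+^{1/2}\big)$ for $x\ge0$. Therefore
\[
A(e)=\tfrac32u_0+u_0(x^2-1)_+^{3/2}/x .
\]
This proves (iii), the case $e=0$ following by monotone convergence.
\end{proof}

\begin{proof}[Proof for $d=3$]
\emph{Existence.} Minimize
\[
\int e\,\nu(de)+\frac23\int_0^\infty(2\pi u)^{-1/2}\big(\cK\nu(u)\big)^{3/2}du
\]
over probability measures on $[0,\infty)$. This functional is finite at $\delta_1$ and has tight sublevel sets. It is weakly lower semicontinuous by Fatou's lemma, since $e\mapsto k_e(u)$ is lower semicontinuous. So a minimizer $\nu$ exists. It has no atom at $0$, since that would make the second term infinite. Define $r=(\cK\nu/(2\pi u))^{1/2}$. Then (ii) holds and $\int ur^3du<\infty$.

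The map $e\mapsto k_e$ is continuous from $(0,\infty)$ to $L^{3/2}(u^{-1/2}du)$. By H\"older's inequality, $A$ is finite and continuous on $(0,\infty)$. Differentiating along $(1-t)\nu+t\delta_e$ at $t=0$ gives $A(e)\ge A_0:=\int A\,d\nu$ for every $e>0$. So $A=A_0$ at each positive point of the support. As $A(e)\ge e$, the support has a largest point $u_0>0$.

\emph{The support.} We adapt a convexity argument from potential theory \cite{ST}. If the smallest point $e_2$ of the support were positive, then $r$ would vanish on $(0,e_2)$. Then $A$ would be strictly increasing there, contradicting $A\ge A_0=A(e_2)$.

Suppose next that $(e_1,e_2)$ is a gap in the support, with $e_1>0$. Define $\tilde r$ in the same way as $r$, using $\nu|_{[0,e_1]}$. Mixtures of log-convex functions are log-convex, so $\tilde r$ is log-convex on $(e_1,\infty)$. Since $\tilde r'<0$, it is strictly convex there. For $e\in(e_1,e_2)$,
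\[
A(e)=e+\int_0^\infty\tilde r(e+s)\frac{ds}{\sqrt{2s}}+\int_{e_2}^\infty(r-\tilde r)(u)\,k_e(u)\,du .
\]
As $r\ge\tilde r$, this is strictly convex in $e$. That contradicts $A\ge A_0=A(e_1)=A(e_2)$. So the support is $[0,u_0]$. In the same way, on $(u_0,\infty)$ the function $r$ is smooth with $r'<0$, and $A$ is strictly convex. Hence $A>A_0$ there.

\emph{Regularity.} Let $f\in C_c^\infty(0,u_0)$ and $w=\cK(f'')=(\cK f)''$. Then $w$ vanishes near $0$, and $w(e)=\frac3{4\sqrt2}\int f(u)(e-u)^{-5/2}du$ for $e\ge u_0$. Integration by parts gives $\int w(e)de=\int ew(e)de=0$. By \eqref{abel} and Fubini's theorem,
\[
\frac\pi2\int rf'\,du=\int r\,\cK w\,du=\int(A(e)-e)w(e)\,de=\int_{u_0}^\infty(A(e)-A_0)w(e)\,de .
\]
So, as a distribution on $(0,u_0)$,
\[
r'(u)=-\frac3{2\sqrt2\,\pi}\int_{u_0}^\infty\frac{A(e)-A_0}{(e-u)^{5/2}}\,de<0 .
\]
After a change on a null set, $r$ is smooth on $(0,u_0)$ and has finite limits at both ends. Monotone convergence then gives $A(0)=A_0$.

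For small $s>0$, the identity $A(u_0)=A(u_0-s)$ reads
\[
\int_0^\infty r(u_0+sx)\big(x^{-1/2}-(x+1)^{-1/2}\big)dx-\int_{-1}^0r(u_0+sx)(x+1)^{-1/2}dx=-\sqrt{2s}.
\]
Both kernels are positive with integral $2$. Letting $s\downarrow0$ gives $r(u_0+)=r(u_0-)$. Thus $r$ is continuous and bounded. In particular $\nu$ has no atoms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-var}]
Let $U(s)=|\{u:r(u)>s\}|$ be the inverse of $r$, and put $m_*(x)=U(|x|)/2$. Then $m_*\in L^2(\R^d)$ and
\begin{equation}\label{A}
A(e)=e+\int_0^\infty\sqrt{2(U(s)-e)_+}\,ds .
\end{equation}
With $\mathcal A(\gamma)=I(\gamma)+\int_0^1U(|\gamma(t)|)dt$, we have
\begin{equation}\label{square}
\mathcal F(\eta)=\int\mathcal A\,d\eta+\|m_\eta-m_*\|_2^2-\|m_*\|_2^2 .
\end{equation}
Suppose that $\mathcal A(\gamma)<\infty$, and let $e=U(\|\gamma\|_\infty)$. Then
\[
\mathcal A(\gamma)\ge e+\int_0^1|\dot\gamma|\sqrt{2(U(|\gamma|)-e)}\,dt\ge A(e)\ge A_0 .
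\]
Equality holds throughout exactly when $e\le u_0$ and $\gamma$ has the following form. It moves outward along a ray with speed $\sqrt{2(U(|\gamma|)-e)}$ until it reaches radius $r(e)$, and it stays there for any remaining time.

The journey takes time $\Theta(e)=\int k_e(U(s))ds=\int k_e(u)|r'(u)|du$, which is continuous on $(0,u_0)$. By \eqref{A} and Tonelli's theorem, $A(e_2)-A(e_1)=\int_{e_1}^{e_2}(1-\Theta(e))de$. So $\Theta=1$ on $(0,u_0)$.

Let $\eta_d$ be the law of this path when $e$ has law $\nu$ and the direction is independent and uniform. The radial part of $m_{\eta_d}$ has density $\cK\nu(U(s))$, so $m_{\eta_d}=m_*$ by Lemma \ref{lem-profile}(ii). By \eqref{square}, $\eta_d$ is a minimizer.

Any minimizer $\eta$ satisfies $m_\eta=m_*$ and is carried by paths of the above form. Waiting is possible only for $e\in\{0,u_0\}$. It has probability zero, since $m_*$ gives no mass to a sphere or a point. For a set $S$ of directions with uniform probability $|S|$, let $\nu_S$ be the law of $e$ restricted to paths with direction in $S$. Comparing $m_\eta$ and $m_*$ on the cone over $S$ gives $\cK\nu_S=|S|\,\cK\nu$ almost everywhere on $(0,u_0)$. By \eqref{abel}, $\nu_S=|S|\,\nu$ on $[0,u_0)$. This accounts for all the mass, so $\eta=\eta_d$.

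Under $\eta_d$ we have $\|\gamma\|_\infty=r(e)$, which gives the stated properties of its law. The median of $\nu$ is $2^{-2/3}u_0$ for $d=1$ and $u_0/2$ for $d=2$. The value of $\kappa_1$ follows from \eqref{one}. For $d=2$, the substitution $s=1-y$ in \eqref{two} gives
\[
\kappa_2=\sqrt\pi\,r(u_0/2)=\frac{3\sqrt{\pi u_0}}{2\pi}\int_0^1\Big(\frac{1-y^2}y\Big)^{1/2}dy=\Big(\frac{8\pi}3\Big)^{1/4}\frac{\Gamma(1/4)^2}{(2\pi)^{3/2}} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-range}}

We return to the original scale. Let $\Psi(r)$ be the volume of the intersection of two unit balls whose centers are at distance $r$. Then
\[
\int L_T(y)^2dy=\sum_{k,l}\iint_{[0,T]^2}\Psi\big(|B^{(k)}_t-B^{(l)}_s|\big)ds\,dt .
\]
We have $\Psi'(r)=-V_{d-1}(1-r^2/4)_+^{(d-1)/2}$, so $y\mapsto\Psi(\sqrt y)$ is convex. Put
\[
\sigma=\int_0^2\Psi(r)dr=\int_0^2r|\Psi'(r)|dr,\qquad w=(2\sigma\beta)^{1/3},\qquad b=N^{1/(d-1)} .
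\]
Since $T\le b$, we have $\beta^{1/3}\ge x\ge x_0$. So we may assume that $w$ is large.

\emph{An upper bound for $Z_T$.} Let $w_1=w+1$ and $r=w_1|t-s|$. By convexity,
\[
\Psi(|B_t-B_s|)\ge\Psi(r)+\frac r2|\Psi'(r)|-\frac{|\Psi'(r)|}{2r}|B_t-B_s|^2 .
\]
Multiply by $\beta$ and integrate over $[0,T]^2$. The first two terms give at least
\[
\frac{3\sigma\beta}{w_1}\Big(T-\frac2{w_1}\Big)\ge\frac32w^2T-CwT .
\]
The third gives $-\mathcal Q(B)$, where $\mathcal Q$ is a nonnegative quadratic form with $E\mathcal Q(B)\le d\beta T\Psi(0)/w_1^2\le CwT$. For absolutely continuous $f$ and $s<t$ we have $|f_t-f_s|^2\le(t-s)\int_s^t|\dot f|^2$. It follows that $\mathcal Q(f)\le\frac12(w/w_1)^3\|\dot f\|_2^2$.

Thus $\mathcal Q(B)=\frac12\sum\lambda_i\xi_i^2$, with independent standard normal $\xi_i$ and $0\le\lambda_i\le1-1/w_1$. Therefore
\[
\log Ee^{\mathcal Q(B)}=-\tfrac12\sum\log(1-\lambda_i)\le C(\log w)E\mathcal Q(B).
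\]
Dropping the interaction between different arms, we conclude that
\begin{equation}\label{Zup}
\log Z_T\le-\tfrac32Nw^2T+CNwT\log w\le-\tfrac32Nw^2T+CNwb\log x .
\end{equation}
The last step uses $T/b=x/\beta^{1/3}$ and the fact that $(\log y)/y$ decreases for large $y$.

\emph{A ballistic trial law.} Let $t_0=b/w$, which is less than $T$ for large $x_0$. Let $\Pi$ be the law of $N$ independent copies of
\[
X_t=B_t+b\,(1\wedge t/t_0)^{3/5}\,Y+w(t-t_0)_+\,\omega .
\]
Here $Y$ is uniform on $\{1\le|y|\le2\}$, $\omega$ is uniform on the unit sphere, and $B,Y,\omega$ are independent. By the Cameron--Martin formula and convexity,
\begin{equation}\label{E1}
\Ent(\Pi|P_T)\le N\big(\tfrac12w^2T+Cwb\big).
\end{equation}

One-dimensional Brownian motion with drift $w$ has Green function $w^{-1}(1\wedge e^{2wy})$. Projecting on $\omega$, we see that pairs of times after $t_0$ contribute at most $2\beta T(\sigma/w+C/w^2)$ to the expected energy of one arm with itself. Before $t_0$ the drift in the direction of $Y$ is at least $3w/5$. So for $s\le t_0$, the expected time after $s$ spent within distance $2$ of $X_s$ is at most $C/w$. The expected energy of an arm with itself is therefore at most
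\begin{equation}\label{E2}
w^2T+CwT+C\beta t_0/w\le w^2T+Cwb .
\end{equation}

Let $m_1$ and $m_2$ be the mean occupation densities before and after $t_0$. Averaging over $Y$ gives
\[
\|m_1\|_2\le C\int_0^{t_0}b^{-d/2}(t/t_0)^{-3d/10}dt\le Cw^{-1}b^{1-d/2}.
\]
After $t_0$, the process $X'=X-bY$ is rotation invariant and independent of $Y$. It spends time at most $C(b+\sup_{t\le T}|B_t|)/w$ in any spherical shell of width $4b$ about $0$. The mean of this bound is at most $Cb/w$. Hence
\[
m_2(y)\le Cb^{-d}\,E\int_{t_0}^T\one_{\{|X'_t-y|\le2b\}}dt\le\frac C{w(b+|y|)^{d-1}} .
\]
Split the integral of $m_2^2$ at $|y|=wT$, and use $\int m_2\le T$ on the outer part. This gives $\|m_2\|_2^2\le Cw^{-2}b^{2-d}\log x$. So the expected energy between different arms is at most
\begin{equation}\label{E3}
V_d^2\beta N^2\|m_1+m_2\|_2^2\le CNwb\log x .
\end{equation}

\emph{Conclusion.} By \eqref{Zup}--\eqref{E3},
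\[
\Ent(\Pi|Q_T)=\Ent(\Pi|P_T)+\beta E^\Pi\!\int L_T(y)^2dy+\log Z_T\le CNwb\log x .
\]
Let $S=\{R_T\ge wT/2\}$. We have $|X_T|\ge wT-3b-|B_T|$. For large $x_0$ this is at least $wT/2$ with probability at least $3/4$, so Markov's inequality gives $\Pi(S)\ge1/2$. Now \eqref{gibbs}, with $P=Q_T$ and $F=-\one_S\log Q_T(S)$, yields $-\log Q_T(S)\le CNwb\log x$. The theorem follows, since $\beta^{1/3}T=x^{(d-1)/(d+2)}\rho$ and $\beta^{1/3}b=x^{-(4-d)/(d+2)}\rho^2/T$. \qed

\appendix

\section{Proof of Lemma \ref{lem-ld}}

We condition on some of the variables so that two others become nearly independent. This device comes from information-theoretic proofs of de Finetti's theorem \cite{BGK,BH}.

Let $S$ be the event in the lemma, and suppose that $P(S)>e^{-Am}$. Let $\pi$ be the average of the laws of the $\xi_i$. Since $S$ is symmetric, $\pi^{\otimes m}(S)\ge m!\,m^{-m}P(S)\ge e^{-2Am}$. Also
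\[
\iint\langle\xi,\xi'\rangle^2\pi(d\xi)\pi(d\xi')=\Big\|\frac1m\sum_iE[\xi_i\otimes\xi_i]\Big\|_2^2\le K .
\]
From now on we work under the exchangeable law $\pi^{\otimes m}(\cdot\,|\,S)$.

Let $\nu_k$ be the conditional law of $\xi_{k+1}$ given $\xi_1,\dots,\xi_k$, and put $e_k=E\Ent(\nu_k|\pi)$. The chain rule gives $\sum_{k=0}^{m-1}e_k\le2Am$. By exchangeability, $e_{k+1}-e_k$ is the conditional mutual information of $\xi_{k+1}$ and $\xi_{k+2}$ given $\xi_1,\dots,\xi_k$. In particular it is nonnegative. So there is $k<\lfloor m/2\rfloor$ with $e_k\le4A$ and $e_{k+1}-e_k\le12A/m$. For any $L>0$, Pinsker's inequality gives
\[
E\langle\xi_1,\xi_2\rangle\ge E\iint\big(\langle\xi,\xi'\rangle\wedge L\big)\,\nu_k(d\xi)\nu_k(d\xi')-L\sqrt{6A/m}.
\]

For $B>1$, let $\nu'$ be the restriction of $\nu_k$ to $\{d\nu_k/d\pi\le B\}$, and let $|\nu'|$ be its mass. Then $E|\nu'|\ge1-(e_k+1)/\log B$. Using $y\wedge L\ge y-y^2/L$ and then the Cauchy--Schwarz inequality on $\Lambda$, we bound the double integral from below by
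\[
\Big\|\int\xi\,\nu'(d\xi)\Big\|_2^2-\frac{B^2K}L\ge\frac{|\nu'|^2}{|\Lambda|}-\frac{B^2K}L .
\]
Choose $B$, then $L$, then $m_0\ge2/\delta$ large in terms of $K,A,\delta$. We obtain $E\langle\xi_1,\xi_2\rangle\ge(1-\delta/2)/|\Lambda|$. Hence $E\sum_{i\ne j}\langle\xi_i,\xi_j\rangle\ge(1-\delta)m^2/|\Lambda|$. This is impossible for a law carried by $S$. \qed

\end{document}
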